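\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\SP}{\textnormal{(\textbf{SP})}}

\title{Coarse graining by thinning for the\\ Fortuin--Kasteleyn measure in random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wouts's coarse graining theorem for the FK measure with independent random couplings, with the same hypothesis and the same exponential bound, in every dimension $d\geqslant2$. We erase a small random fraction of the open edges and condition on what is left. The original configuration is still insertion tolerant under this conditioning. Uniqueness of the large cluster is thereby reduced to an increasing event, which one Peierls estimate controls.

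\medskip
\noindent\emph{Keywords:} coarse graining, random media, Fortuin--Kasteleyn measure, sprinkling.

\noindent\emph{MSC:} 60K35, 82B44.
\end{abstract}

\section{Introduction}

Ferromagnets with independent random couplings, such as the dilute Ising model, are ordered at low temperature when the positive couplings form a supercritical percolation~\cite{ACCN87}. The study of this phase rests on a \emph{coarse graining}: in the Fortuin--Kasteleyn (FK) representation, a large box contains one crossing cluster and no other long cluster, whatever the boundary condition. Pisztora~\cite{P} proved this for constant couplings under the assumption of slab percolation. Wouts~\cite{W} proved it for random couplings, assuming slab percolation only on average over the medium. His theorem underlies later work on the Wulff construction~\cite{W09} and on metastability~\cite{BGW} in the dilute Ising model.

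Uniqueness is the difficult part, because it is not a monotone event. For constant couplings one reveals the configuration slab after slab, and two long clusters have a fresh chance to merge in each slab. In a random medium, the points where they enter a slab are correlated with the couplings inside it, and the averaged hypothesis says nothing about such points. The proof in~\cite{W}, the only one we know of, gets around this in several stages. It builds doubly connected interfaces in slabs of logarithmic height. A surgery at the first pivotal bond turns them into a quenched slab criterion. An induction over slabs then gives a bound $\exp(-cN/\log N)$, which a second renormalization, based on~\cite{LSS}, makes exponential.

We replace these stages by one observation. Let $\eta$ be obtained from the FK configuration $\omega$ by erasing each edge with a small probability. For a frozen medium and \emph{given all of $\eta$}, a bounded set of edges whose couplings are not too small is open in $\omega$ with probability bounded below, whatever $\omega$ is elsewhere. Hence a cluster of $\omega$ cannot pass many times near a given cluster of $\eta$ without joining it. It remains to show that $\eta$ has a cluster near which every long path of positive couplings passes many times. This event is increasing, so it can be estimated under a product measure.

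Several ingredients come from earlier work. From~\cite{W} we keep the product measure on blocks, the use of a first open seed (seeds appear already in~\cite{GM}), the local condition on the medium, and the grid of crossings in dimension two. We move the seeds from the faces of the blocks to their ridges, so that straight slabs suffice to connect them. Lemma~\ref{lem-sep} uses Tim\'ar's parity argument~\cite{T} for a connectivity property of the kind found in~\cite{DP}. Lemma~\ref{lem-medium} is the classical slab argument for independent percolation; see~\cite{P} and~\cite[Section~7.4]{G99}.

Thinning is the sprinkling of~\cite{ACCFR,GM} read backwards, and thinning followed by resampling is used for another purpose in the field dynamics of~\cite{CFYZ}. Sprinkling was used to merge dense families of clusters by Benjamini and Tassion~\cite{BT} and, for FK measures, in~\cite{S,GKPPS}. In the last two papers it leads to slab percolation, which is our starting point. Closer to our argument, Gunaratnam, Panagiotis, Panis and Severo~\cite{GPPS} write random currents as a sprinkling of another model, and Goswami, Rodriguez and Shulzhenko~\cite{GRS} attach an explored cluster to an ambient one in the vacant set of random interlacements. We use no theorem from these papers or from~\cite{W}. The only fact quoted about FK measures is~\eqref{eq-dom} below.

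\section{The model and the result}

\subsection{The FK measure in a random medium}

Distances and diameters are taken in the norm $\|\cdot\|_\infty$; another norm would only change the constants. For $\Lambda\subset\Z^d$, let $E^w(\Lambda)$ be the set of nearest neighbor edges with at least one endpoint in $\Lambda$, and $\partial\Lambda$ the set of their endpoints outside $\Lambda$. Put
\[
\Lambda_N=\{1,\dots,N-1\}^d,\qquad S_{N,H}=\{1,\dots,N-1\}^{d-1}\times\{1,\dots,H-1\}.
\]
We regard sets of edges as graphs, and say that two graphs \emph{touch} if they share a vertex.

The medium is a family $J=(J_e)$ of i.i.d.\ variables in $[0,1]$, with law $\PP$ and expectation $\E$. Fix $q\geqslant1$ and a nondecreasing function $p:[0,1]\to[0,1)$ that vanishes exactly at $0$. Let $E$ be a finite set of edges and $\pi\in\{0,1\}^{E^c}$ a boundary condition. The FK measure on $\{0,1\}^E$ is
\[
\Phi^{J,\pi}_E(\{\omega\})\ \propto\ q^{C^\pi_E(\omega)}\prod_{e\in E}p(J_e)^{\omega_e}(1-p(J_e))^{1-\omega_e},
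\]
where $C^\pi_E(\omega)$ counts the open components touching $E$ when $\omega$ is completed by $\pi$. The free boundary condition $\pi\equiv0$ is written $f$, and $\Phi^{J,\pi}_\Lambda$ means $\Phi^{J,\pi}_{E^w(\Lambda)}$. The measure depends on $\pi$ only through a partition of a finite set, so suprema over $\pi$ are measurable in $J$.

The \emph{clusters} of $\omega$ are the components formed by its own open edges, without those of $\pi$. An edge is \emph{$J$-open} if $J_e>0$. Open edges are almost surely $J$-open.

The DLR equation and the comparison of boundary conditions (see~\cite{ACCN88} and~\cite[Chapters~3 and~4]{G06}) give, for every $J$, every $\pi$ and every $K\subset E$:
\begin{equation}\label{eq-dom}
\text{under }\Phi^{J,\pi}_E\text{, given $\omega$ off $K$, the law of $\omega$ on $K$ stochastically dominates }\Phi^{J,f}_K .
\end{equation}
For a single edge, $\Phi^{J,f}_{\{e\}}$ is a Bernoulli law of parameter
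\[
\tilde p_e=\frac{p(J_e)}{p(J_e)+q(1-p(J_e))},
\]
which is positive exactly when $e$ is $J$-open. Applying~\eqref{eq-dom} to the edges of $K$ one at a time gives insertion tolerance:
\begin{equation}\label{eq-ins}
\Phi^{J,\pi}_E(\omega\equiv1\text{ on }K\mid\omega\text{ off }K)\geqslant\prod_{e\in K}\tilde p_e .
\end{equation}
Applying it in turn to disjoint sets $E_1,\dots,E_r\subset E$ shows that, on their union,
\begin{equation}\label{eq-prod}
\Phi^{J,\pi}_E\ \text{ stochastically dominates }\ \Phi^{J,f}_{E_1}\otimes\dots\otimes\Phi^{J,f}_{E_r}.
\end{equation}
The factors depend on independent couplings. So if $A_j$ is an increasing event depending on the edges of $E_j$, then
\begin{equation}\label{eq-trials}
\E\sup_\pi\Phi^{J,\pi}_E(\text{no $A_j$ occurs})\leqslant\prod_{j=1}^r\Big(1-\E\Phi^{J,f}_{E_j}(A_j)\Big).
\end{equation}

\subsection{Slab percolation}

Assumption \SP{} of~\cite{W} asks for some $\alpha\in(0,1)$ with the following property.
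\begin{itemize}
\item For $d\geqslant3$: there is $H\geqslant2$ such that $\E\Phi^{J,f}_{S_{N,H}}(x\leftrightarrow y)\geqslant\alpha$ for all $N$ and all $x,y\in S_{N,H}\cup\partial S_{N,H}$.
\item For $d=2$: there are positive integers $g(N)=o(N)$ such that, for $N$ large, an open path joins the left and right faces of $\partial S_{N,g(N)}$ with $\E\Phi^{J,f}_{S_{N,g(N)}}$-probability at least $\alpha$.
\end{itemize}
The same bounds hold for the images of these slabs under lattice symmetries.

For $d\geqslant3$, the \emph{layers} of $\Lambda_M$ normal to the basis vector $\e_k$ are the slabs
\[
\{x\in\Lambda_M:\ jH<x_k<(j+1)H\},\qquad 0\leqslant j<\lfloor M/H\rfloor .
\]
Their edge sets are disjoint. Take $r$ parallel layers, and for each of them, say $S$, prescribe a pair of points of $S\cup\partial S$. By \SP{} and~\eqref{eq-trials},
\begin{equation}\label{eq-layers}
\E\sup_\pi\Phi^{J,\pi}_{\Lambda_M}(\text{none of the $r$ pairs is connected})\leqslant(1-\alpha)^r .
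\end{equation}

\subsection{The result}

A cluster in $E^w(\Lambda_N)$ is \emph{crossing} if it meets all $2d$ faces of $\partial\Lambda_N$.

\begin{theorem}[{\cite[Theorem~2.1]{W}}]\label{thm-main}
Let $d\geqslant2$ and assume \SP. There are $c>0$ and $\kappa<\infty$ such that, for all large $N$ and all $l\in[\kappa\log N,N]$,
\[
\E\inf_\pi\Phi^{J,\pi}_{\Lambda_N}\left(\begin{array}{l}\omega\text{ has a crossing cluster, and no other}\\ \text{cluster of $\omega$ has diameter at least }l\end{array}\right)\geqslant1-e^{-cl}.
\]
\end{theorem}

Call $\mathcal U$ the event in the theorem. It is enough to find positive constants $L,C,c$ such that
\begin{equation}\label{eq-goal}
\E\sup_\pi\Phi^{J,\pi}_{\Lambda_N}(\mathcal U^c)\leqslant CN^de^{-2cl}\qquad\text{whenever }14L\leqslant l\leqslant N,
\end{equation}
for then the theorem holds with $\kappa=(d+1)/c$.

\subsection{Overview of the paper}

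For $\varepsilon\in(0,1/2]$, let $\nu_\varepsilon$ be the law of independent variables $\xi_e\in\{0,1\}$ with $\nu_\varepsilon(\xi_e=0)=\varepsilon$. The \emph{thinned configuration} is the edgewise product $\omega\xi$. In Section~\ref{sec-dense} we show, for $d\geqslant3$, that $\omega\xi$ has a dense cluster with high probability. In Section~\ref{sec-unique} we show, for every medium and every boundary condition, that such a cluster is very likely to absorb all long clusters of $\omega$. The planar case needs no thinning and is treated in Section~\ref{sec-two}.

\section{Existence of a dense cluster after thinning}\label{sec-dense}

Let $L\geqslant2$ be an integer and let $14L\leqslant l\leqslant N$. Put $n=\lfloor N/L\rfloor-2$ and $I=\{1,\dots,n\}^d$. The elements of $I$ are called \emph{sites}. For each site $i$, fix a translate $Q_i$ of $\Lambda_{9L}$ such that
\[
\Lambda_N\cap\big(Li+[-4L,4L]^d\big)\subset Q_i\subset\Lambda_N .
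\]
Reducing coordinates modulo $20$ splits $I$ into at most $20^d$ \emph{classes}. For distinct sites $i,j$ of one class, $E^w(Q_i)$ and $E^w(Q_j)$ are at distance at least $2L$.

A connected subgraph $\Gamma$ of $E^w(\Lambda_N)$ \emph{visits} $i$ if it contains a path in $E^w(Q_i)$ of diameter at least $L$. Observe that
\begin{equation}\label{eq-visit}
\text{if $\operatorname{diam}\Gamma\geqslant2L$ and $\Gamma$ has a vertex $x$ with $\|x-Li\|_\infty\leqslant3L$, then $\Gamma$ visits $i$.}
\end{equation}
Indeed, follow a path of $\Gamma$ from $x$ until it is at distance $L$ from $x$. Each of its edges lies in $Li+[-4L,4L]^d$ and has an endpoint in $\Lambda_N$, hence in $Q_i$.

A site $i$ is \emph{regular} if the $J$-open edges of $E^w(Q_i)$ form exactly one cluster of diameter at least $L$, and if $\tilde p_e\geqslant\varepsilon$ on all edges of this cluster. We then write $K_i$ for its edge set. These notions depend on $J$ only.

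A cluster $\C$ of a configuration on $E^w(\Lambda_N)$ is \emph{dense} if the following holds: for every connected $J$-open subgraph $\Gamma$ of $E^w(\Lambda_N)$ of diameter at least $l$, there are at least $l/(4L)$ regular sites $i$ such that $K_i$ touches both $\Gamma$ and $\C$. For fixed $J$, the existence of a dense cluster is an increasing event.

\begin{proposition}\label{prop-dense}
Let $d\geqslant3$ and assume \SP. There are $L\geqslant2$ and $\varepsilon\in(0,1/2]$ such that, for $14L\leqslant l\leqslant N$,
\[
\E\sup_\pi\big(\Phi^{J,\pi}_{\Lambda_N}\otimes\nu_\varepsilon\big)(\omega\xi\text{ has no dense cluster})\leqslant N^de^{-l/(2L)} .
\]
\end{proposition}

The proof combines a Peierls estimate with two estimates on a single block.

\subsection{A Peierls estimate}

Here $d\geqslant2$. Connected sets of sites refer to nearest neighbor steps, and $*$-connected sets to steps with $\|i-j\|_\infty=1$. A set $X\subset I$ \emph{separates} $A$ from $A'$ if it meets every nearest neighbor path in $I$ from $A$ to $A'$, including paths of length zero. It may intersect $A$ and $A'$.

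\begin{lemma}\label{lem-sep}
Let $m\geqslant1$ be an integer and let $A,A'\subset I$ be connected sets of diameter at least $m$. Any set $X$ that separates them contains a $*$-connected set of $m$ sites.
\end{lemma}

\begin{proof}
We may take $X$ minimal. It suffices to show that $|X|\geqslant m$ and that $X$ is $*$-connected.

The set $A$ meets more than $m$ parallel sections $\{i\in I:i_k=t\}$. If $|X|<m$, it therefore meets a section disjoint from $X$, and so does $A'$. These two sections intersect, or else they are parallel and are joined by a transversal section disjoint from $X$. In both cases $X$ fails to separate. Hence $|X|\geqslant m$.

The rest follows~\cite{T}. Add a vertex $v$ adjacent to all of $A$ and a vertex $v'$ adjacent to all of $A'$. Since $A$ and $A'$ are connected, every cycle of the new graph is a sum modulo $2$ of unit squares of $I$ and of triangles through $v$ or $v'$. Suppose that $X$ splits into nonempty sets $X_1,X_2$ at distance at least $2$. No such square or triangle meets both. By minimality there are paths $P_1,P_2$ from $v$ to $v'$ with $P_j$ avoiding $X_j$. Write $P_1+P_2=\Sigma_1+\Sigma_2$ modulo $2$, where $\Sigma_j$ is a sum of squares and triangles avoiding $X_j$. The edge set $P_1+\Sigma_1=P_2+\Sigma_2$ avoids $X$, and its vertices of odd degree are $v$ and $v'$. So it contains a path from $v$ to $v'$, a contradiction.
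\end{proof}

\begin{lemma}\label{lem-peierls}
There is $\delta=\delta(d)>0$ with the following property. Let the sites be declared good or bad at random, in such a way that each subset $X$ of a class is entirely bad with probability at most $\delta^{|X|}$. Then, with probability at least $1-N^de^{-l/(2L)}$, there is a connected set $\G$ of good sites such that
\begin{enumerate}
\item[(i)] $\G$ meets every face of $I$;
\item[(ii)] every connected subgraph of $E^w(\Lambda_N)$ of diameter at least $l$ visits at least $l/(4L)$ sites of $\G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=\lceil l/(2L)\rceil$, so that $m\leqslant l/L-6\leqslant n-1$. A $*$-connected set of $m$ sites is the range of a walk of fewer than $2m$ steps, so there are at most $N^d9^{dm}$ such sets. If half of the sites of one of them are bad, it has a bad subset of size at least $m/(2\cdot20^d)$ inside a single class. Choose $\delta$ with $2\cdot9^d\,\delta^{1/(2\cdot20^d)}=e^{-1}$. A union bound over the sets and their $2^m$ subsets shows that, with probability at least $1-N^de^{-m}$, each of these sets has at least $m/2$ good sites. On this event, by Lemma~\ref{lem-sep},
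\begin{equation}\label{eq-cut}
\text{a set separating two connected sets of diameter $\geqslant m$ has at least $m/2$ good sites.}
\end{equation}
In particular the bad sites do not separate two opposite faces of $I$. Let $\G$ be a connected component of good sites joining these faces. Its diameter is $n-1\geqslant m$.

Let $A\subset I$ be connected, of diameter at least $m$. A path from $A$ to $\G$ with no bad site lies in $\G$, so it starts in $A\cap\G$. Thus $A\cap\G$ and the bad sites together separate $A$ from $\G$, and~\eqref{eq-cut} gives $|A\cap\G|\geqslant m/2$. Taking a face for $A$ proves~(i).

For~(ii), send $x\in\{0,\dots,N\}^d$ to the site $i(x)$ with coordinates $\min(n,\max(1,\lfloor x_k/L\rfloor))$. Neighbors go to equal or neighboring sites, and $\|x-Li(x)\|_\infty\leqslant3L$. The image $A$ of a connected subgraph of diameter at least $l$ is therefore connected, of diameter at least $l/L-6\geqslant m$. By~\eqref{eq-visit} the subgraph visits every site of $A$.
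\end{proof}

\subsection{The product measure and the seeds}

In the rest of Section~\ref{sec-dense} we assume $d\geqslant3$ and \SP. The \emph{blocks} $B_i=Li+\Lambda_L$, $i\in I$, have disjoint edge sets. Define
\[
\Psi^J=\bigotimes_{i\in I}\Phi^{J,f}_{B_i}\ \otimes\ \bigotimes_e\Phi^{J,f}_{\{e\}},
\]
where $e$ runs over the edges of $E^w(\Lambda_N)$ that touch no block. Under $\E\Psi^J$, the restrictions of $(J,\omega)$ to the different factors are independent.

Let $R$ be a multiple of $H$, and $L$ a multiple of $3R$. The \emph{ridges} of $B_i$ are the $d2^{d-1}$ one-dimensional faces of the cube $Li+[0,L]^d$. On a ridge $[z,z+L\e_a]$, consider the points $u=z+t\e_a$ with $t=3R,6R,\dots,L-3R$, and around each of them the \emph{patch}
\[
W(u)=\{x\in\Z^d:\ \|x-u\|_\infty\leqslant R\ \text{ and }\ x_k=u_k\text{ for some }k\neq a\}.
\]
The patches of a ridge of $B_i$ are connected, pairwise disjoint and contained in $Q_i$. They meet no block, because each of their points has a coordinate in $L\Z$. A patch is \emph{open} if all edges between its points are open. The \emph{seed} of a ridge is its open patch with the smallest $t$, if there is one. All blocks that share a ridge thus share its seed. Let
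\[
\mathcal E_i=\left\{\begin{array}{l}\text{every ridge of $B_i$ has a seed, and these seeds lie}\\ \text{in one cluster of the restriction of $\omega$ to $E^w(Q_i)$}\end{array}\right\}.
\]

\begin{lemma}\label{lem-seeds}
With $\bar p=\E\tilde p_e$, which is positive by \SP, we have
\[
\E\Psi^J(\mathcal E_i^c)\leqslant d2^{d}\big(1-\bar p^{\,d(2R+1)^d}\big)^{L/(3R)-1}+d^22^d(1-\alpha)^{R/H}.
\]
\end{lemma}

\begin{proof}
A patch has at most $d(2R+1)^d$ edges, and the edges of patches are open independently with probability $\bar p$. So the first term bounds the probability that some ridge has no seed.

Condition on $\omega$ off $E^w(B_i)$, and suppose that all the seeds exist. Their positions are now fixed, while $\omega$ still has law $\E\Phi^{J,f}_{B_i}$ on $E^w(B_i)$. It suffices to connect the seeds of any two ridges with a common corner, and there are at most $d^22^d$ such pairs. After a lattice symmetry, the block is $\Lambda_L$, the corner is $0$, and the two seeds are centered at $s\e_a$ and $t\e_b$ with $a\neq b$. Choose a third direction $k$. For $0\leqslant j<R/H$ consider the points $x,y$ with
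\[
(x_a,x_b,x_k)=(s,0,jH+1),\qquad(y_a,y_b,y_k)=(0,t,jH+1),
\]
and all other coordinates equal to $1$. Then $x$ is in the first seed, $y$ is in the second, and both are in the boundary of layer number $j$ normal to $\e_k$. By~\eqref{eq-layers}, the probability that no open path of $E^w(B_i)$ joins the two seeds is at most $(1-\alpha)^{R/H}$.
\end{proof}

\subsection{Local structure of the medium}

\begin{lemma}\label{lem-medium}
With $\PP$-probability tending to $1$ as $L\to\infty$, the $J$-open edges of $E^w(\Lambda_{9L})$ form exactly one cluster of diameter at least $L$.
\end{lemma}

\begin{proof}
In this proof, clusters and connections refer to the $J$-open edges of $E^w(\Lambda_M)$, with $M=9L$. These edges are independent. By \SP, they join two given points of a slab or of its boundary, within the edge set of the slab, with probability at least $\alpha$. Let $r=\lfloor(L-2)/H\rfloor$, which we may assume positive. Say that two clusters \emph{overlap} if their projections on some coordinate axis share an interval of length $rH$.

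We first bound the probability that two distinct clusters overlap. Fix a direction, call the corresponding coordinate the height, and let $F_h$ be the set of points of height $h$ whose other coordinates are in $\{1,\dots,M-1\}$. Fix $0\leqslant h\leqslant M-rH$ and $x,y\in F_h$. For $0\leqslant j\leqslant r$, let $T_j$ be the event that the edges with both ends at height at most $h+jH$ connect each of $x$ and $y$ to $F_{h+jH}$, but do not connect $x$ to $y$. A path that reaches a new height arrives there by a vertical edge, hence at a point of the corresponding set $F$. So $T_{j+1}\subset T_j$.

Reveal the edges that define $T_j$. If $T_j$ occurs, pick $x',y'\in F_{h+jH}$ joined by them to $x$ and $y$ respectively. The slab between heights $h+jH$ and $h+(j+1)H$ is independent of the revealed edges. It joins $x'$ to $y'$ with probability at least $\alpha$, and then $T_{j+1}$ fails. Hence $\PP(T_r)\leqslant(1-\alpha)^r$. If two distinct clusters overlap, then $T_r$ occurs for some direction and some $h,x,y$. This has probability at most $dM^{2d}(1-\alpha)^r$, which tends to $0$.

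Next, apply~\eqref{eq-layers} to two opposite corners of each layer. Since open edges are $J$-open, with probability tending to $1$ there is, for every $k$, a cluster $D_k$ whose projection on each axis other than the $k$-th contains $[1,M-1]$. In particular a cluster of diameter at least $L$ exists. Take two such clusters, with extent at least $L$ in directions $a$ and $b$ respectively, and choose $k\notin\{a,b\}$. Both overlap $D_k$. When no two distinct clusters overlap, both equal $D_k$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-dense}}

Call a site $i$ good if it is regular, $\mathcal E_i$ occurs, and $\xi\equiv1$ on $E^w(Q_i)$. Take $\delta$ from Lemma~\ref{lem-peierls}. Choose first $R$ and then $L$ so large that the events of Lemmas~\ref{lem-seeds} and~\ref{lem-medium} each fail with probability at most $\delta/3$. Then choose $\varepsilon$ so small that
\[
|E^w(\Lambda_{9L})|\,\big(\varepsilon+\PP(0<\tilde p_e<\varepsilon)\big)\leqslant\delta/3 .
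\]
Under $\E\Psi^J\otimes\nu_\varepsilon$, each site is bad with probability at most $\delta$. Its state depends only on $(J,\omega,\xi)$ in $E^w(Q_i)$, and each factor of $\Psi^J$ lives on a set of diameter at most $L$. So the sites of a class are independent, and Lemma~\ref{lem-peierls} provides $\G$ with probability at least $1-N^de^{-l/(2L)}$.

If $i$ is good, the seeds of $B_i$ lie in one cluster of the restriction of $\omega\xi$ to $E^w(Q_i)$. That cluster is $J$-open and meets opposite ridges, so it has diameter at least $L$ and is contained in $K_i$. Neighboring blocks share a ridge. Hence the seeds of all the blocks $B_i$, $i\in\G$, belong to a single cluster $\C$ of $\omega\xi$, which touches $K_i$ for every $i\in\G$. A connected $J$-open graph that visits a regular site $i$ also touches $K_i$. By property~(ii), $\C$ is dense.

Finally, for fixed $J$ and $\xi$, the existence of a dense cluster for $\omega\xi$ is increasing in $\omega$. By~\eqref{eq-prod} it is at least as likely under $\Phi^{J,\pi}_{\Lambda_N}$ as under $\Psi^J$, for every $\pi$. Integrating over $\xi$ and then over $J$ gives the proposition.\qed

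\section{Uniqueness of the large cluster}\label{sec-unique}

The next statement holds for each medium separately and does not use \SP.

\begin{proposition}\label{prop-unique}
Given $L\geqslant2$ and $\varepsilon\in(0,1/2]$, there is $c_1=c_1(d,L,\varepsilon)>0$ such that, for $14L\leqslant l\leqslant N$, for every $J$ and every $\pi$,
\[
\big(\Phi^{J,\pi}_{\Lambda_N}\otimes\nu_\varepsilon\big)\left(\begin{array}{l}\omega\xi\text{ has a dense cluster, and $\omega$ has}\\ \text{two clusters of diameter at least }l\end{array}\right)\leqslant20^d(N+1)^de^{-c_1l}.
\]
\end{proposition}

\subsection{Conditioning on the thinned configuration}

Fix $J$, $\pi$ and a value $\eta$ that $\omega\xi$ takes with positive probability. Let $\mu$ be the law of $\omega$ under $\Phi^{J,\pi}_{\Lambda_N}\otimes\nu_\varepsilon$ conditioned on $\omega\xi=\eta$. Put $\gamma=\varepsilon^{2|E^w(\Lambda_{9L})|}$.

\begin{lemma}\label{lem-thin}
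For every regular site $i$, we have $\mu(\omega\equiv1\text{ on }K_i\mid\omega\text{ off }K_i)\geqslant\gamma$.
\end{lemma}

\begin{proof}
Start from $\Phi^{J,\pi}_{\Lambda_N}\otimes\nu_\varepsilon$ and condition on values of $(\omega,\xi)$ off $K_i$ that are compatible with $\eta$. By~\eqref{eq-ins} and the independence of $\xi$, the event
\[
\{\omega\equiv1\text{ and }\xi=\eta\text{ on }K_i\}
\]
has conditional probability at least $\varepsilon^{|K_i|}\varepsilon^{|K_i|}\geqslant\gamma$. It is contained in $\{\omega\xi=\eta\text{ on }K_i\}$, so conditioning further on the latter event can only raise its probability. We have now conditioned on $\omega\xi=\eta$ everywhere, and it remains to average over $\xi$ off $K_i$.
\end{proof}

\subsection{Exploration of a cluster}

\begin{proof}[Proof of Proposition~\ref{prop-unique}]
Suppose that $\eta$ has a dense cluster, and fix one, $\C$. It suffices to prove the bound under $\mu$, for which $\C$ is a deterministic open connected set. Call $K_i$ a \emph{trap} if $i$ is regular and $K_i$ touches $\C$. Traps are connected. So a cluster of $\omega$ that touches an entirely open trap contains $\C$.

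Fix a vertex $x$ and a class. The traps indexed by this class are disjoint. Reveal $\omega$ outside their union. Then, as long as the component of $x$ for the revealed open edges touches an unrevealed trap of the class, reveal the whole of the first such trap, in some fixed order. When the procedure stops, this component is the cluster $\C_x$ of $x$ in $\omega$, and the revealed traps are exactly the traps of the class that touch $\C_x$.

By Lemma~\ref{lem-thin}, each newly revealed trap is entirely open with conditional probability at least $\gamma$, given everything revealed before. Therefore, for every $t>0$,
\[
\mu\big(\C_x\not\supset\C\text{ and $\C_x$ touches at least $t$ traps of the class}\big)\leqslant(1-\gamma)^t .
\]
If $\omega$ has two clusters of diameter at least $l$, one of them does not contain $\C$. It is $J$-open and $\C$ is dense, so it touches at least $t=l/(4\cdot20^dL)$ traps of some class. A union bound over the classes and the vertices gives $20^d(N+1)^d(1-\gamma)^t$, as required.
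\end{proof}

\subsection{Proof of Theorem~\ref{thm-main} for $d\geqslant3$}

For each direction $a$, take the layers of $\Lambda_N$ normal to another direction. In the boundary of each layer prescribe two points whose $a$-th coordinates are $0$ and $N$. By~\eqref{eq-layers}, outside an event of averaged worst probability at most $d(1-\alpha)^{\lfloor N/H\rfloor}$, every pair of opposite faces of $\partial\Lambda_N$ is joined by an open path.

These $d$ paths have diameter $N\geqslant l$. If at most one cluster has diameter at least $l$, they all belong to it, and $\mathcal U$ occurs. Propositions~\ref{prop-dense} and~\ref{prop-unique} thus give
\[
\E\sup_\pi\Phi^{J,\pi}_{\Lambda_N}(\mathcal U^c)\leqslant N^de^{-l/(2L)}+20^d(N+1)^de^{-c_1l}+d(1-\alpha)^{\lfloor N/H\rfloor}.
\]
Since $l\leqslant N$, this implies~\eqref{eq-goal}.\qed

\subsection{The two dimensional case}\label{sec-two}

Let $d=2$ and let $L$ be even. Call a site $i$ good if the restriction of $\omega$ to $E^w(Q_i)$ has a cluster $\C_i$ that is crossing for $Q_i$ and touches every path in $E^w(Q_i)$, open or not, of diameter at least $L$. This is an increasing event.

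Cut the square $[0,9L]^2$ into $18$ horizontal strips of width $L/2$, and also into $18$ vertical ones. Each strip contains $r=\lfloor L/(2g(9L))\rfloor$ copies of $S_{9L,g(9L)}$ with disjoint edge sets. By \SP{} and~\eqref{eq-trials}, all $36$ strips have an open lengthwise crossing with $\E\Phi^{J,f}_{\Lambda_{9L}}$-probability at least $1-36(1-\alpha)^r$. By planarity these crossings then lie in one crossing cluster. A path of diameter at least $L$ traverses some strip widthwise, so it touches that cluster.

Since $r\to\infty$ with $L$, we can fix $L$ with $36(1-\alpha)^r\leqslant\delta$. By~\eqref{eq-trials} again, Lemma~\ref{lem-peierls} applies under $\E\Phi^{J,f}_{\Lambda_N}$. It provides $\G$ with probability at least $1-N^2e^{-l/(2L)}$.

Let $i,j\in\G$ be neighbors. The cluster $\C_i$ touches the segment from $Li$ to $Lj$. By~\eqref{eq-visit} it visits $j$, so it touches $\C_j$. Hence all the $\C_i$, $i\in\G$, lie in one cluster $\C$ of $\omega$. When $i$ is on a face of $I$, the corresponding face of $\partial Q_i$ lies in that of $\partial\Lambda_N$, because $L-4L\leqslant0$ and $Ln+4L\geqslant N$. So $\C$ is crossing by~(i). By~(ii), it touches every connected subgraph of $E^w(\Lambda_N)$ of diameter at least $l$.

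The existence of a cluster with these two properties implies $\mathcal U$. It is also an increasing event, so by~\eqref{eq-dom} its probability is smallest for the free boundary condition. Therefore
\[
\E\sup_\pi\Phi^{J,\pi}_{\Lambda_N}(\mathcal U^c)\leqslant N^2e^{-l/(2L)}.
\]
This gives~\eqref{eq-goal} and completes the proof of Theorem~\ref{thm-main}.\qed

\section{Conclusion}

The averaged FK measure has no DLR equation, but the proof never needs one. The averaged hypothesis serves only to estimate increasing events, by comparison with product measures. The exploration of $\omega$ is carried out in a frozen medium and uses only insertion tolerance.

The density estimates and the phase labels for the Ising model that~\cite{W} derives from Theorem~\ref{thm-main} follow as in that paper. The question raised there, whether \SP{} holds throughout the supercritical phase, is not addressed by our argument.

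\end{document}
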